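\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Singular minimizers of strictly convex $C^2$ functionals in dimension six}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a strictly convex function $F\in C^2(\R^6)$ for which the scalar equation
\[
\Div DF(\nabla u)=0
\]
has a Lipschitz solution that is not differentiable. The Hessian of $F$ is bounded, and outside a finite set $F$ is real analytic with $D^2F>0$. In dimension $2m+2$ the integrand can be taken of class $C^m$.
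\end{abstract}

\section{Introduction}

For a convex function $F\in C^1(\R^n)$, the Lipschitz minimizers of
\begin{equation}\label{eq:functional}
\int F(\nabla u)
\end{equation}
are the Lipschitz weak solutions of
\begin{equation}\label{eq:main}
\Div DF(\nabla u)=0.
\end{equation}
If $F\in C^2$ and $D^2F>0$ everywhere, then $\nabla u$ is H\"older continuous. This is the theorem of Morrey \cite{Morrey} for $n=2$, and of De Giorgi \cite{DG} and Nash \cite{Nash} in general, which completed the solution of Hilbert's 19th problem. If instead $F$ is affine on a segment, then there are minimizers with corners. The case in between is that of a strictly convex $F$ whose Hessian has eigenvalues tending to $0$ or to $\infty$ on some \emph{degeneracy set}. For $F(q)=|q|^p$ this set is at most a point, and minimizers are $C^{1,\alpha}$ by the work of Ural'ceva \cite{Ural}, Uhlenbeck \cite{Uhl}, Evans \cite{Evans}, Lewis \cite{Lewis} and others. Accounts of the general problem are given by Mooney \cite{MooneySurvey} and by Fern\'andez-Real and Ros-Oton \cite{FR}.

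In the plane, De Silva and Savin \cite{DS} proved that Lipschitz minimizers are $C^1$ when $F$ is strictly convex and has either a locally bounded Hessian or a finite degeneracy set. Extensions to monotone vector fields are due to Lacombe-Lamy \cite{LL} and Lamy-Tione \cite{LT}.

In higher dimensions, the gradient localizes at small scales either to a point or to the convex hull of the degeneracy set; see Colombo-Figalli \cite{CF} and Mooney \cite{Mooney}. Mooney also proved that Lipschitz minimizers are $C^1$ if the degeneracy set is finite and lies in a two-dimensional plane. For $C^2$ integrands with separated variables, such as $\sum|q_i|^p$ with $p>2$, the continuity of the gradient in every dimension was obtained recently in \cite{Ortho}.

There are counterexamples as well. Mooney and Savin \cite{MS} found a singular minimizer in $\R^3$ for a convex integrand of class $C^{1,1-\delta}$ that is affine on two convex sets. Mooney \cite{Mooney} found one in $\R^4$ for a strictly convex integrand. In his example, an eigenvalue of $D^2F$ tends to infinity along a two-dimensional torus. It therefore satisfies neither of the two hypotheses of De Silva and Savin, and it leaves the question of whether either of them suffices in higher dimensions. The case of a finite degeneracy set is singled out in \cite{Mooney}.

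We show that from dimension six on, the two hypotheses do not suffice even when they hold together.

\begin{thm}\label{thm:main}
Let $m\ge2$ be an integer and let $n\ge 2m+2$. There exist a finite set $\PP\subset\R^n$, a strictly convex function $F\in C^m(\R^n)$ and a Lipschitz function $u:\R^n\to\R$ with the following properties.
\begin{itemize}
\item[(i)] In $\R^n\setminus\PP$, the function $F$ is real analytic and $D^2F>0$. For some constant $C$, we have $D^2F\le CI$ in $\R^n$ and $D^2F\ge C^{-1}I$ outside a ball.
\item[(ii)] The function $u$ solves \eqref{eq:main} in $\R^n$, is positively homogeneous of degree one, and is not differentiable at the origin.
\end{itemize}
\end{thm}

The set $\PP$ consists of the vertices of a cube, and $\nabla u$ equals each of them on some open cone. The same example shows that entire Lipschitz solutions need not be affine. If we do not ask for (i), the construction also covers H\"older classes, starting in dimension four.

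\begin{thm}\label{thm:holder}
Let $m\ge1$ be an integer, $0<\alpha<1$ and $n\ge2m+2$. There exist a strictly convex function $F\in C^{m,\alpha}_{\rm loc}(\R^n)$ with quadratic growth and a Lipschitz function $u$ satisfying (ii) of Theorem \ref{thm:main}.
\end{thm}

Our method does not decide the case of $C^2$ integrands in dimensions three, four and five, and it does not give a $C^\infty$ integrand in any fixed dimension.

The solution $u$ is not explicit. We trap it between a subsolution and a supersolution on $\R^k\times\R^k$, $k=m+1$, which are exchanged by the symmetry $u(x,y)\mapsto-u(y,x)$. Barriers and this symmetry were used by Bombieri, De Giorgi and Giusti \cite{BDG} for minimal graphs, and the example in \cite{Mooney} has the same symmetry. In both of these works the functions depend only on $|x|$ and $|y|$. We start instead from the piecewise linear function
\begin{equation}\label{eq:u0}
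u_0=\sum_{i=1}^k|x_i|-\sum_{j=1}^k|y_j|.
\end{equation}
To get a supersolution, we round its convex creases $\{x_i=0\}$ inside thin wedges. This creates a positive divergence, which is compensated by a flux that runs along the wedges and spreads in the $k$ variables $y$. The flux has to vanish at the boundary of the wedges, where the gradient reaches $\PP$, and the smoother $F$ is, the faster it vanishes. This is what ties the regularity of $F$ to the dimension.

The main difficulty is that the gradients of the two barriers approach the same points of $\PP$. The term of $F$ that carries the flux for one barrier would destroy the inequality for the other, unless it vanishes identically along it. We achieve this by keeping the direction of the flux in a compact subset of the open positive orthant. Lemma \ref{lem:inactive} shows that this separates the two barriers, and Proposition \ref{prop:inequality} shows that the flux can still spread at almost the full rate $k-1$.

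The rest of the paper proceeds in four steps. Section \ref{sec:prelim} collects the standard facts that we need, and reduces the problem to finding barriers. Section \ref{sec:integrand} defines a model integrand, which is convex but not strictly convex. Section \ref{sec:barrier} constructs the barriers and contains the main argument. In Section \ref{sec:proof} we perturb the model integrand and prove the two theorems. Two elementary verifications are left to the appendices.

\section{Preliminaries}\label{sec:prelim}

We call $F$ \emph{admissible} if it is strictly convex, belongs to $C^1(\R^n)$, and satisfies
\[
C^{-1}|q|^2-C\le F(q)\le C(1+|q|^2)
\]
for some $C>0$. Then $DF$ is strictly monotone and grows at most linearly. In this section $F$ is admissible.

\begin{defn}
A function $u\in W^{1,2}_{\rm loc}(\Omega)$ is a supersolution of \eqref{eq:main} in $\Omega$ if
\[
\int DF(\nabla u)\cdot\nabla\varphi\ge0\quad\text{for all nonnegative }\varphi\in C^\infty_c(\Omega).
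\]
It is a subsolution if the opposite inequality holds, and a solution if it is both.
\end{defn}

By convexity, the solutions are the local minimizers of \eqref{eq:functional}. The direct method solves the Dirichlet problem in a ball for any boundary data in $W^{1,2}$.

\begin{thm}[Comparison]\label{thm:comparison}
Let $u,v\in W^{1,2}(B_R)$ be a subsolution and a supersolution in $B_R$, respectively. If $(u-v)_+\in W_0^{1,2}(B_R)$, then $u\le v$.
\end{thm}

\begin{proof}
Test both inequalities with $(u-v)_+$ and use the strict monotonicity of $DF$.
\end{proof}

\begin{thm}[Limits of solutions]\label{thm:limits}
If a uniformly bounded sequence of solutions $u_j$ in $\Omega$ converges a.e.\ to $u$, then $u$ is a solution.
\end{thm}

\begin{proof}
By the Caccioppoli inequality, $u_j\rightharpoonup u$ in $W^{1,2}_{\rm loc}$. Testing with $\varphi(u_j-u)$ gives
\[
\int\varphi\,\big(DF(\nabla u_j)-DF(\nabla u)\big)\cdot\nabla(u_j-u)\to0
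\]
for every $\varphi\in C_c^\infty(\Omega)$. Hence $\nabla u_j\to\nabla u$ locally in measure, and $DF(\nabla u_j)\rightharpoonup DF(\nabla u)$ in $L^2_{\rm loc}$.
\end{proof}

We will use these two facts through the following version of Perron's method.

\begin{prop}[Homogeneous solutions from barriers]\label{prop:perron}
Let $\underline u\le\overline u$ be a subsolution and a supersolution in $\R^n$, both Lipschitz and positively homogeneous of degree one. Then there is a Lipschitz solution $u$ in $\R^n$, positively homogeneous of degree one, with $\underline u\le u\le\overline u$.
\end{prop}

\begin{proof}
Let $u_R$ be the solution in $B_R$ with boundary values $\overline u$. By Theorem \ref{thm:comparison}, we have $\underline u\le u_R\le\overline u$, and $u_R$ is nonincreasing in $R$. By Theorem \ref{thm:limits}, $u=\lim_{R\to\infty}u_R$ is a solution in $\R^n$.

Every solution $v\le\overline u$ in $\R^n$ satisfies $v\le u_R$ for all $R$, and therefore $v\le u$. Let $L$ be the Lipschitz constant of $\overline u$. Taking $v=u(\cdot+e)-L|e|$ with $e\in\R^n$, we see that $u$ is Lipschitz. Taking $v=u(s\,\cdot)/s$ with $s>0$, we see that $u$ is homogeneous.
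\end{proof}

We also need the approximation theorem of Whitney \cite{Whitney}.

\begin{thm}[Analytic approximation]\label{thm:whitney}
Let $U\subset\R^n$ be open, $f\in C^m(U)$, and let $\rho:U\to(0,\infty)$ be continuous. There is a real analytic function $\tilde f$ on $U$ such that $|D^j(\tilde f-f)|\le\rho$ in $U$ for $0\le j\le m$.
\end{thm}

The next two sections use none of these results. Proposition \ref{prop:perron} will produce the minimizer once the barriers are available, and Theorem \ref{thm:whitney} is needed only for the analyticity in Theorem \ref{thm:main}.

\section{The model integrand}\label{sec:integrand}

Fix $m\ge1$, $0<\alpha<1$ and $n\ge2m+2$, and let
\[
k=m+1,\qquad p=m+\alpha.
\]
Since $1<p<k$, we can fix $\beta\in(1,2)$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:exponents}
\beta(p-1)<\theta(k-1).
\end{equation}
We set
\[
\delta_0=\frac{2-\beta}{8k},\qquad s_0=\frac{\beta-1}{8\beta},\qquad c_1=\frac{1-\theta}{4k}.
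\]
Two more parameters $\eps,\kappa\in(0,1)$ will be chosen small in Section \ref{sec:barrier}. The positive constants $c$ and $C$ in that section do not depend on them.

Points of $\R^n=\R^k\times\R^k\times\R^{n-2k}$ are written $(x,y,z)$, and gradients are written $q=(\xi,\zeta,q')$. Let
\[
\PP=\{-1,1\}^k\times\{-1,1\}^k\times\{0\}.
\]
In $\R^k$ we use the notation
\[
\one=(1,\dots,1),\qquad \ell(y)=\sum_jy_j,\qquad y^\perp=y-\frac{\ell(y)}k\one .
\]

The integrand is built from three functions. The first is a smooth even convex function $\mu$ on $\R$ with $\mu(s)=|s|$ for $|s|\ge\delta_0$. It satisfies $|s|\le\mu(s)\le\max(|s|,\delta_0)$.

For the second, take a smooth concave function $\psi$ on $[0,\infty)$ which vanishes at $0$, is linear near $0$, and equals $1$ on $[s_0^{p-1},\infty)$. Let $\Gamma(s)=\int_0^{s_+}\psi(r^{p-1})\,dr$. Then $\Gamma$ is convex, it is a multiple of $s_+^p$ near $0$, and for $s>0$ we have
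\begin{equation}\label{eq:Gamma}
\min(1,s^{p-1})\le\Gamma'(s)\le1,\qquad 0\le s\Gamma''(s)\le(p-1)\Gamma'(s),\qquad \Gamma'(s)=1\ \text{ if }s\ge s_0.
\end{equation}

The third function is the support function of a convex body in the positive orthant. Let
\[
\gamma=\frac{\kappa}{\theta(\beta-1)},\qquad
\mathbf v(w)=\Big(1-\frac\gamma2|w|^2\Big)\frac{\one}{k}+w\quad\text{for }w\in\R^k,\ w\perp\one.
\]
The following lemma is proved in Appendix \ref{app:body}.

\begin{lem}\label{lem:N}
There is a convex function $N$ on $\R^k$, positively homogeneous of degree one and smooth outside the origin, such that
\begin{equation}\label{eq:N1}
\partial_jN\ge c_1\quad(1\le j\le k),\qquad \ell(\nabla N)\le1\qquad\text{in }\R^k\setminus\{0\}.
\end{equation}
Moreover, if $w\perp\one$ and all coordinates of $\mathbf v(w)$ are at least $2c_1$, then
\begin{equation}\label{eq:N2}
\nabla N(\one+\gamma w)=\mathbf v(w),\qquad N(\one+\gamma w)=1+\frac\gamma2|w|^2 .
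\end{equation}
\end{lem}

Note that $N$ takes both signs. For $a,b\in\R^k$, let
\[
G(a,b)=\Gamma\Big(N\Big(\ell(a)\one-\frac b\eps\Big)\Big)-\ell(a).
\]
The model integrand is
\begin{equation}\label{eq:F0}
F_0(q)=G(a,b)+G(b,a),\qquad\text{where }a_i=1-\mu(\xi_i),\quad b_j=1-\mu(\zeta_j).
\end{equation}
It is even in each variable, and it is invariant under the exchange of $\xi$ and $\zeta$.

\begin{prop}\label{prop:F0}
The function $F_0$ is convex, globally Lipschitz, and belongs to $C^{m,\alpha}_{\rm loc}(\R^n)$. If $m\ge2$, then $D^2F_0$ is bounded.
\end{prop}

\begin{proof}
The function $\Gamma\circ N$ is convex, because $\Gamma$ is convex and nondecreasing. It is locally $C^{m,\alpha}$ outside the origin. Near the origin it is a multiple of $N_+^p$, which is homogeneous of degree $m+\alpha$, so it is $C^{m,\alpha}$ there too.

By \eqref{eq:Gamma} and \eqref{eq:N1},
\begin{equation}\label{eq:DG}
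\partial_{a_i}G=\Gamma'(N)\,\ell(\nabla N)-1\le0,\qquad
\partial_{b_j}G=-\frac1\eps\Gamma'(N)\,\partial_jN\le0.
\end{equation}
Thus $G$ is convex, Lipschitz, and nonincreasing in each variable. Since $a_i$ and $b_j$ are concave and Lipschitz functions of $q$, the function $F_0$ is convex and Lipschitz.

If $m\ge2$, then $\Gamma''$ is bounded, and so is $\Gamma'(N(\eta))/|\eta|$. As $D^2N$ is homogeneous of degree $-1$, the matrix
$D^2(\Gamma\circ N)=\Gamma''\,\nabla N\otimes\nabla N+\Gamma'D^2N$
is bounded. So are $\mu'$ and $\mu''$, and the last assertion follows.
\end{proof}

\section{Construction of the barriers}\label{sec:barrier}

We now construct a supersolution $\overline u\ge u_0$. The subsolution will be obtained from it by symmetry. We define $\overline u$ in the orthant
\[
\OO=\{x_i>0,\ y_j>0\ \text{ for all }i,j\}
\]
and extend it by even reflections. After computing its flux, we estimate the divergence separately in two regions.

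\begin{itemize}
\item Well inside the wedges, $\Gamma'=1$. The flux in $x$ is then almost zero, and the flux in $y$ has negative divergence.
\item Near the boundary of the union of the wedges, $\Gamma'$ decreases to zero. This costs at most $\beta(p-1)$, while the spreading of the flux gains $\theta(k-1)$.
\end{itemize}

\subsection{The upper barrier and its gradient}

In $\OO$ we use the variables
\[
t=\ell(y),\qquad \tau=\frac{x}{\eps t},\qquad \omega=\frac{y^\perp}{t},\qquad d_i=(1-\tau_i)_+,\qquad S=\frac12|d|^2 .
\]
They satisfy $\omega\perp\one$, $|\omega|\le1$, $\omega_j\ge-1/k$ and $0\le S\le k/2$. For a function $f(\tau,\omega)$, the chain rule reads
\begin{equation}\label{eq:chain}
\eps t\,\partial_{x_i}f=f_{\tau_i},\qquad
t\,\partial_{y_j}f=-\tau\cdot f_\tau+(e_j^\perp-\omega)\cdot f_\omega .
\end{equation}
All of our functions depend on $\tau$ through $d$, so only the coordinates $\tau_i\le1$ contribute to $\tau\cdot f_\tau$.

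Let $\Phi$ be the concave function
\[
\Phi(s)=\frac{(8s)^{\beta/2}}{4\beta}\quad\text{for }0\le s\le\frac18,\qquad
\Phi(s)=s+\frac{2-\beta}{8\beta}\quad\text{for }s\ge\frac18 .
\]
It is locally $C^{1,1}$ in $(0,\infty)$, and
\begin{equation}\label{eq:sigma}
\sigma(s):=2s\Phi'(s)-\Phi(s)=(\beta-1)\Phi(s)+(2-\beta)\Big(s-\frac18\Big)_+\le\Phi(s).
\end{equation}
From now on $\Phi$, $\Phi'$ and $\sigma$ are evaluated at $S$. We define
\begin{equation}\label{eq:barrier}
\overline u=\ell(x)-\ell(y)+\eps\,t\,h\,\Phi\quad\text{in }\OO,\qquad\text{where }h=1+\frac\kappa2(1-|\omega|^2),
\end{equation}
and extend $\overline u$ to a continuous function on $\R^n$ that is even in each $x_i$ and each $y_j$. It is homogeneous of degree one and independent of $z$. We have $\overline u\ge u_0$, with equality where $S=0$. The factor $h$ is close to $1$, but it is what determines the direction of the flux.

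The gradient is computed in Appendix \ref{app:gradient}.

\begin{lem}\label{lem:gradient}
In $\OO$ we have $\nabla_x\overline u=\one-A$ and $\nabla_y\overline u=-\one+\eps Z$, where $A=Z=0$ if $S=0$, and otherwise
\[
A=h\,\Phi'd,\qquad Z=\big(\ell(A)-h\sigma+\kappa\Phi|\omega|^2\big)\one-\kappa\Phi\,\omega .
\]
We have $0\le A_i\le h$, and $A_i\le3/4$ if $S\le1/8$. Where $S>0$,
\begin{equation}\label{eq:bounds}
|Z|\le C|A|,\qquad |A|\le C|d|^{\beta-1},\qquad \eps t\,|D^2\overline u|\le C|d|^{\beta-2}\quad\text{a.e.}
\end{equation}
In particular, $\overline u$ is Lipschitz in $\R^n$.
\end{lem}

\subsection{The flux}

In the rest of this section, $a$ and $b$ are the vectors in \eqref{eq:F0} evaluated at $q=\nabla\overline u$. We first show that the nonlinear part of $G(b,a)$, which serves the subsolution, is inactive along $\overline u$.

\begin{lem}\label{lem:inactive}
If $\eps$ is small, independently of $\kappa$, then in $\OO$ we have
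\[
|\eps Z|\le\frac12,\qquad b=\eps Z,\qquad N\Big(\ell(b)\one-\frac a\eps\Big)\le0 .
\]
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:bounds}, and it implies the second. If $A_i\le3/4$, then $a_i=A_i$. Otherwise $|1-A_i|\le1/2$, since $h\le3/2$, and hence $a_i\ge1/2$. In both cases $a_i\ge A_i/3$. Euler's identity $N(\eta)=\nabla N(\eta)\cdot\eta$, together with \eqref{eq:N1} and \eqref{eq:bounds}, gives
\[
N\Big(\ell(b)\one-\frac a\eps\Big)\le|\ell(b)|-\frac{c_1}{\eps}\ell(a)\le\Big(C\eps-\frac{c_1}{3\eps}\Big)|A| .
\]
This is nonpositive for small $\eps$.
\end{proof}

We fix such an $\eps$, with $\eps<1/k$. By Lemma \ref{lem:gradient}, the argument of $N$ in $G(a,b)$ is
\begin{equation}\label{eq:eta}
\eta:=\ell(a)\one-Z=T\one+\kappa\Phi\,\omega,\qquad T=h\sigma-\kappa\Phi|\omega|^2-\ell(A-a).
\end{equation}
Let $\lambda=\Gamma'(N(\eta))$ and $v=\nabla N(\eta)$, with the convention that $\lambda v=0$ when $\eta=0$. The gradient of $\Gamma\circ N$ vanishes on $\{N\le0\}$. Hence Lemma \ref{lem:inactive} and \eqref{eq:DG} give, in $\OO$,
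\begin{equation}\label{eq:flux}
\partial_{\xi_i}F_0(\nabla\overline u)=\mu'(1-A_i)\big(1-\lambda\ell(v)\big),\qquad
\partial_{\zeta_j}F_0(\nabla\overline u)=-1-\frac{\lambda v_j}{\eps}.
\end{equation}

Next we identify $v$. We write $O(\kappa)$ for a continuous function of $(d,\omega)$ on $\{S>0\}$ which, together with its first derivatives on each of the regions $\{0<S<1/8\}$ and $\{S>1/8\}$, is bounded by $C\kappa$.

\begin{lem}\label{lem:direction}
There is a Lipschitz function $r=r(d)$, independent of $\kappa$, with $\theta(\beta-1)\le r\le\theta$, such that the following hold on $\{S>0\}$ when $\kappa$ is small.
\begin{itemize}
\item[(a)] $v=\one/k+r\omega+O(\kappa)$, and in particular $\ell(v)=1+O(\kappa)$.
\item[(b)] If $S\ge1/8$, then $\lambda=1$.
\item[(c)] If $S\le1/8$, then $r=\theta$, the vector $v$ depends only on $\omega$, and $N(\eta)=\Phi\,\nu(\omega)$ with $\nu=\beta-1+O(\kappa)$.
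\end{itemize}
\end{lem}

\begin{proof}
Let $T_0$ be the value of $T$ at $\kappa=0$. It depends only on $d$, and we claim that
\begin{equation}\label{eq:T0}
(\beta-1)\Phi\le T_0\le\Phi .
\end{equation}
For $\kappa=0$ we have $0\le A_i\le1$, so that $A_i-a_i=\mu(1-A_i)-|1-A_i|\in[0,\delta_0]$. The upper bound follows from \eqref{eq:sigma}, and so does the lower bound if $a=A$. If $a_i\ne A_i$ for some $i$, then $A_i>3/4$. This forces $S>1/8$, hence $d_i=A_i$, and hence $S>1/4$. By \eqref{eq:sigma},
\[
\sigma-(\beta-1)\Phi\ge\frac{2-\beta}{8}=k\delta_0\ge\ell(A-a),
\]
which proves \eqref{eq:T0}.

For $0<S\le1/8$ we have $a=A$, and therefore
\begin{equation}\label{eq:Tsmall}
T/\Phi=(\beta-1)h-\kappa|\omega|^2 .
\end{equation}
For $S\ge1/8$, the quotient $T/\Phi$ is a smooth function of $(d,\omega,\kappa)$ on a compact set. Thus $T/\Phi=T_0/\Phi+O(\kappa)$. In particular $T\ge(\beta-1)\Phi/2$ for small $\kappa$, and we can write \eqref{eq:eta} as
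\[
\eta=T(\one+\gamma w),\qquad w=\frac{\theta(\beta-1)\Phi}{T}\,\omega=r\omega+O(\kappa),\qquad r:=\frac{\theta(\beta-1)\Phi}{T_0}.
\]
The bounds on $r$ follow from \eqref{eq:T0}. Since $\gamma\le C\kappa$, we get $\mathbf v(w)=\one/k+r\omega+O(\kappa)$. As $r\le\theta$ and $\omega_j\ge-1/k$, the coordinates of this vector are at least $(1-\theta)/k-C\kappa\ge2c_1$. So \eqref{eq:N2} applies, and
\[
v=\mathbf v(w),\qquad N(\eta)=T\Big(1+\frac\gamma2|w|^2\Big).
\]
This proves (a), and (c) follows from \eqref{eq:Tsmall}. If $S\ge1/8$, then $N(\eta)\ge T\ge(\beta-1)\Phi(1/8)/2=s_0$, which gives (b).
\end{proof}

\subsection{The differential inequality}

\begin{prop}\label{prop:inequality}
If $\kappa$ is small, then
\[
E:=\eps t\,\Div DF_0(\nabla\overline u)\le-c\,|d|^{k}\qquad\text{a.e.\ in }\OO\cap\{S>0\}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:flux} and \eqref{eq:chain},
\begin{equation}\label{eq:E}
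E=\sum_i\partial_{\tau_i}\Big[\mu'(1-A_i)\big(1-\lambda\ell(v)\big)\Big]-t\,v\cdot\nabla_y\lambda-\lambda\,t\Div_yv .
\end{equation}
From \eqref{eq:chain} we also have $t\Div_y\omega=\sum_j(1-1/k-\omega_j)=k-1$. The vector $\nabla_yr$ is parallel to $\one$, and hence orthogonal to $\omega$. Therefore Lemma \ref{lem:direction}(a) yields
\begin{equation}\label{eq:divv}
t\Div_yv\ge(k-1)r-C\kappa .
\end{equation}

\emph{Case 1: $S>1/8$.} Here $\lambda=1$ and $1-\ell(v)=O(\kappa)$, while $\mu'(1-A_i)=\mu'(1-hd_i)$ is bounded together with its derivatives. By \eqref{eq:E} and \eqref{eq:divv},
\[
E\le C\kappa-(k-1)\theta(\beta-1)\le-c
\]
for small $\kappa$. Since $|d|\le\sqrt k$, this is the desired bound.

\emph{Case 2: $0<S<1/8$.} Here $\mu'(1-A_i)=1$, the vector $v$ does not depend on $\tau$, and $\lambda=\Gamma'(N)$ with $N=\Phi(S)\nu(\omega)$. Since $2S\Phi'=\beta\Phi$, we have
\[
2S\lambda_S=\beta N\Gamma''(N),\qquad |\lambda_\omega|\le C\kappa\,N\Gamma''(N),\qquad \lambda_{\tau_i}=-d_i\lambda_S .
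\]
By \eqref{eq:chain}, the first two terms of \eqref{eq:E} add up to
\[
-\ell(v)\sum_i(1-\tau_i)\lambda_{\tau_i}-\sum_jv_j(e_j^\perp-\omega)\cdot\lambda_\omega
\le 2S\lambda_S\,\ell(v)+C|\lambda_\omega|\le(\beta+C\kappa)N\Gamma''(N).
\]
We now use \eqref{eq:Gamma}, and \eqref{eq:divv} with $r=\theta$, to obtain
\[
E\le\big(\beta(p-1)-\theta(k-1)+C\kappa\big)\lambda .
\]
By \eqref{eq:exponents}, this is at most $-c\lambda$ for small $\kappa$. Finally $N\ge c|d|^\beta$, so \eqref{eq:Gamma} gives $\lambda\ge c|d|^{\beta(p-1)}\ge c|d|^k$.
\end{proof}

We fix such a $\kappa$. This completes the definitions of $F_0$ and $\overline u$.

\subsection{Gluing}

The inequality in Proposition \ref{prop:inequality} degenerates only at a power rate as $\nabla\overline u$ approaches $\PP$. It therefore survives perturbations of $F_0$ that are flat enough at $\PP$. Let
\[
\underline u(x,y,z)=-\overline u(y,x,z),\qquad M=\frac{k+1}{\beta-1}.
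\]

\begin{thm}\label{thm:barriers}
There is $\delta>0$ with the following property. Suppose that $F=F_0+R$ is admissible, where $R\in C^2(\R^n)$ and
\begin{equation}\label{eq:R}
|D^2R(q)|\le\delta\dist(q,\PP)^M\quad\text{for all }q\in\R^n .
\end{equation}
Then $\overline u$ is a supersolution and $\underline u$ is a subsolution of \eqref{eq:main} in $\R^n$.
\end{thm}

\begin{proof}
Let $V=DF(\nabla\overline u)$. By \eqref{eq:bounds}, we have $\dist(\nabla\overline u,\PP)\le C|d|^{\beta-1}$ in $\OO$. Hence, a.e.\ in $\OO\cap\{S>0\}$,
\[
\eps t\,\Div V\le-c|d|^k+C\delta\,|d|^{M(\beta-1)+\beta-2}\le(C\delta-c)|d|^k\le0,
\]
provided that $\delta$ is small.

We next check that $V$ has no singular part in $\OO$. It extends continuously from $\OO$ to $\overline\OO\setminus\{y=0\}$, because $A$, $Z$ and $\lambda$ tend to zero with $S$. It is constant on the convex set $\OO\cap\{S=0\}$ and locally Lipschitz on $\OO\cap\{S>0\}$. For $0<S<1/8$, \eqref{eq:Gamma} gives $|\lambda_\tau|\le C\lambda/|d|\le C|d|^{\beta(p-1)-1}$. Combining this with \eqref{eq:flux}, Lemma \ref{lem:direction} and \eqref{eq:bounds}, we find that on $\{S>0\}$
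\[
\eps t\,|DV|\le C|d|^{s-1}\le C\sum_{i:\,d_i>0}d_i^{\,s-1},\qquad s=\min(\beta-1,p-1)\in(0,1).
\]
The right hand side is locally integrable. It follows that $V$ is absolutely continuous on almost every line in $\OO$ parallel to a coordinate axis, and that it is of class $W^{1,1}$ on bounded open subsets of $\OO$ at positive distance from $\{y=0\}$. Thus $\Div V\le0$ in $\OO$. The same holds in all the reflected orthants, because $F_0$ and condition \eqref{eq:R} are invariant under the reflections.

Now consider one of the hyperplanes $\{x_i=0\}$ or $\{y_j=0\}$, and let $e$ be the coordinate vector normal to it. Superscripts $\pm$ denote limits from the side to which $\pm e$ points. On $\{x_i=0\}$ we have $d_i=1$ and $\Phi'=1$, so $(\partial_e\overline u)^+=1-h\le0$. On $\{y_j=0\}$ we have $(\partial_e\overline u)^+=-1+\eps Z_j<0$. Since $\overline u$ is even,
\[
(\nabla\overline u)^+-(\nabla\overline u)^-=2(\partial_e\overline u)^+e .
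\]
The monotonicity of $DF$ then gives $(V^+-V^-)\cdot e\le0$. Integrating by parts in each orthant, we obtain
\[
\int V\cdot\nabla\varphi\ge0
\]
for every nonnegative test function $\varphi$ that vanishes near $\{y=0\}$. For a general $\varphi\ge0$, we multiply by a cutoff of $\{|y|<\rho\}$. As $V$ is bounded, the error is of order $\rho^{k-1}$, and it tends to zero with $\rho$ because $k\ge2$. So $\overline u$ is a supersolution in $\R^n$.

Finally, let $J(x,y,z)=(y,x,z)$. The integrand $\tilde F(q)=F(-Jq)$ satisfies the same hypotheses as $F$, so $\overline u$ is a supersolution for $\tilde F$. Equivalently, $\underline u=-\overline u\circ J$ is a subsolution for $F$.
\end{proof}

\section{Strict convexity and proofs of the main theorems}\label{sec:proof}

It remains to make the integrand strictly convex while respecting \eqref{eq:R}.

\begin{lem}\label{lem:H}
There is a convex function $H\in C^\infty(\R^n)$ such that $0<D^2H\le I$ in $\R^n\setminus\PP$, $D^2H\ge I/(2n)$ outside a ball, and $|D^2H(q)|\le C\dist(q,\PP)^M$ for all $q$.
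\end{lem}

\begin{proof}
Let $\phi(s)=\exp(-1/s^2)$, with $\phi(0)=0$. For $e\in\mathbb S^{n-1}$, define $f_e$ by
\[
f_e''(s)=\prod_{P\in\PP}\phi(s-e\cdot P),\qquad f_e(0)=f_e'(0)=0 .
\]
Let $H(q)=\int_{\mathbb S^{n-1}}f_e(e\cdot q)\,de$, where $de$ is the uniform probability measure. Then
\[
D^2H(q)=\int_{\mathbb S^{n-1}}\ \prod_{P\in\PP}\phi\big(e\cdot(q-P)\big)\;e\otimes e\,de .
\]
The product is at most $\phi(\dist(q,\PP))\le\min(1,C\dist(q,\PP)^M)$. It is positive for a.e.\ $e$ when $q\notin\PP$. As $|q|\to\infty$ it tends to $1$ in measure, and so $D^2H(q)\to I/n$.
\end{proof}

We choose $\delta_1>0$ such that $\delta_1|D^2H|\le\frac\delta2\dist(\cdot,\PP)^M$, and set
\[
F_1=F_0+\delta_1H .
\]

\begin{proof}[Proof of Theorem \ref{thm:holder}]
By Proposition \ref{prop:F0} and Lemma \ref{lem:H}, the integrand $F=F_1$ is admissible, belongs to $C^{m,\alpha}_{\rm loc}$, and satisfies \eqref{eq:R}. Since $\overline u\ge u_0$ and $u_0(y,x)=-u_0(x,y)$, we have $\underline u\le u_0\le\overline u$. Theorem \ref{thm:barriers} and Proposition \ref{prop:perron} give a Lipschitz solution $u$, homogeneous of degree one, with $\underline u\le u\le\overline u$.

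Both barriers coincide with $u_0$ on the open cone
\[
\Big\{\min_i|x_i|>\eps\sum_j|y_j|,\quad \min_j|y_j|>\eps\sum_i|x_i|\Big\},
\]
and so does $u$. This cone meets every orthant, because $\eps<1/k$. Hence $\nabla u$ takes each value in $\PP$ on an open set, and $u$ is not linear. A function that is homogeneous of degree one and differentiable at the origin is linear. Thus $u$ is not differentiable at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We carry out the construction with $\alpha=1/2$. Since $m\ge2$, the function $F_1$ is of class $C^m$ and has a bounded Hessian. Let $\Lambda(q)$ be the smallest eigenvalue of $D^2H(q)$. We apply Theorem \ref{thm:whitney} to $F_1$ in $U=\R^n\setminus\PP$, with
\[
\rho(q)=\frac12\min\big(\delta\dist(q,\PP)^M,\ \delta_1\Lambda(q)\big),
\]
measuring second derivatives in the operator norm. This gives a real analytic function $F$ on $U$, which we extend by $F=F_1$ on $\PP$.

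The derivatives of $F-F_1$ of order at most $m$ tend to zero at the isolated points of $\PP$. Hence $F\in C^m(\R^n)$. Moreover,
\[
\frac{\delta_1}{2}\Lambda\,I\le D^2F\le D^2F_1+\frac{\delta_1}{2}I .
\]
This proves (i), and it shows that $F$ is strictly convex and admissible. The function $R=F-F_0=\delta_1H+(F-F_1)$ satisfies \eqref{eq:R}. So Theorem \ref{thm:barriers} applies to $F$, and (ii) follows exactly as in the proof of Theorem \ref{thm:holder}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:N}}\label{app:body}

Take a smooth convex function $\chi$ on $\R$ with $\chi=0$ on $[2c_1,\infty)$ and $\chi''>0$ on $(-\infty,2c_1)$. After multiplying it by a large constant, we may assume that $s+\chi(s)>1$ for $s\le c_1$. Then $s+\chi(s)>0$ for all $s$. Let
\[
g(v)=\ell(v)+\frac\gamma2|v^\perp|^2+\sum_j\chi(v_j),\qquad K=\{v\in\R^k:g(v)\le1\}.
\]
Every $v\in K$ satisfies $v_j>c_1$ for all $j$, and $\ell(v)\le1$. Since $g(2c_1\one)=2kc_1<1$, the set $K$ is a compact convex body with smooth boundary.

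The matrix $D^2g(v)$ is positive definite unless $v_j\ge2c_1$ for all $j$. In that case its kernel is $\R\one$, and this direction is not tangent to $\partial K$, because $\nabla g(v)\cdot\one=k$. So all principal curvatures of $\partial K$ are positive, and its Gauss map is a diffeomorphism. Consequently, the support function
\[
N(\eta)=\max_{v\in K}v\cdot\eta
\]
is smooth outside the origin, and $\nabla N(\eta)$ is the point of $\partial K$ at which $\eta$ is an outer normal. This gives \eqref{eq:N1}.

If all coordinates of $\mathbf v(w)$ are at least $2c_1$, then $g(\mathbf v(w))=1$ and $\nabla g(\mathbf v(w))=\one+\gamma w$. Therefore $\nabla N(\one+\gamma w)=\mathbf v(w)$, and
\[
N(\one+\gamma w)=\mathbf v(w)\cdot(\one+\gamma w)=1+\frac\gamma2|w|^2 .
\]
This is \eqref{eq:N2}. \qed

\section{Proof of Lemma \ref{lem:gradient}}\label{app:gradient}

We have $S_{\tau_i}=-d_i$ and $\tau_id_i=d_i-d_i^2$. By \eqref{eq:chain},
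\[
\eps t\,\partial_{x_i}S=-d_i,\qquad t\,\partial_{y_j}S=\ell(d)-2S,\qquad t\,\partial_{y_j}h=-\kappa\big(\omega_j-|\omega|^2\big).
\]
Hence, where $S>0$, we get $\partial_{x_i}(\eps th\Phi)=-h\Phi'd_i=-A_i$, and
\begin{align*}
\partial_{y_j}(th\Phi)&=h\Phi+h\Phi'\big(\ell(d)-2S\big)-\kappa\Phi\big(\omega_j-|\omega|^2\big)\\
&=\ell(A)-h\sigma+\kappa\Phi|\omega|^2-\kappa\Phi\,\omega_j=Z_j .
\end{align*}
Where $S=0$, the gradient of $th\Phi$ vanishes, because $\Phi\le C|d|^\beta$ and $\beta>1$.

Recall that $1\le h\le3/2$. If $S\ge1/8$, then $A=hd$. If $S\le1/8$, then $|d|\le1/2$ and $A=h(2|d|)^{\beta-2}d$, so that $|A|=\frac h2(2|d|)^{\beta-1}\le3/4$. This proves the bounds on $A_i$, and shows that $|A|$ is comparable to $|d|^{\beta-1}$. Since $0\le\sigma\le\Phi\le C|d|^\beta$, we also get $|Z|\le C|A|$.

Finally, on $\{S>0\}$ the vectors $A$ and $Z$ are locally Lipschitz functions of $(d,\omega)$, with first derivatives bounded by $C|d|^{\beta-2}$. The bound on $D^2\overline u$ follows from \eqref{eq:chain}. \qed

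\end{document}
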